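\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\Az}{\mathsf{A}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\ws}{\mathsf{w}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\zs}{\mathsf{z}}
\newcommand{\mapd}{\mathbf{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\title{Inverting Fock's Kasteleyn matrix on the Aztec diamond\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

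\begin{abstract}
We give a short derivation of the formula of Boutillier and de Tili\`ere for the
inverse Kasteleyn matrix of the Aztec diamond with Fock's weights. Each column of
vertices is encoded by one generating function on the underlying Riemann surface.
The Kasteleyn matrix then becomes the difference operator
$(F_i)\mapsto(F_i-F_{i-1})$, which is inverted by summing. Besides the defining
properties of the theta function and of the prime form, the only tool is the
residue theorem. A single coefficient of the inverse then yields the partition
function in closed form.
\end{abstract}

\section{Introduction}\label{sec:intro}

The main theorem of Boutillier and de Tili\`ere~\cite{BdT} expresses the inverse
Kasteleyn matrix of the Aztec diamond with Fock's weights~\cite{Fock,BCdT} as a
double contour integral on a Riemann surface. The purpose of this note is to obtain
this expression, in full generality, by solving the linear system directly. Their
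second theorem, on the partition function, comes out as a corollary.

We begin with some history. The inverse was computed by Helfgott~\cite{Helfgott} for
uniform weights, and by Chhita, Johansson and Young~\cite{CJY} for 1-periodic
weights. Chhita and Young~\cite{CY} reached 2-periodic weights by means of generating
functions and recurrences. Periodic weights were then studied through
non-intersecting paths, with matrix orthogonal polynomials~\cite{DK} or matrix
Wiener--Hopf factorizations~\cite{BD,BB}. The formula of~\cite{BdT} covers all
positive weights, up to gauge equivalence. Berggren, Borodin and George~\cite{BBG}
have since extended it to astroidal zig-zag graphs, by a construction that uses the
whole-plane inverses of~\cite{BCdT}. They also report independent work of
Boutillier, de Tili\`ere and Deb on Speyer's graphs, which we have not seen.

The data of the model, described in Section~\ref{sec:def}, are a Riemann surface
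$\Sigma$ with theta function $\theta$ and prime form $E$, a parameter $t$, and four
families $(\alpha_j),(\beta_j),(\gamma_j),(\delta_j)$ of $n$ points of $\Sigma$. They
determine the discrete Abel map $\mapd$, the Kasteleyn matrix $\Ks$ of the Aztec
diamond $\Az_n$, and explicit products $g_{\bs,0}$, $g_{0,\ws}$, $g_{\bs,\ws}$ of
theta functions and prime forms. The result, whose precise hypotheses are given in
Theorem~\ref{thm:Kinv}, reads as follows.

\begin{thmintro}[\cite{BdT}]
Set $p=\sum_{j=1}^n(\delta_j-\beta_j)-t-\mapd(0)$. If $\bs$ is a black vertex and
$\ws$ a white vertex of $\Az_n$, then
\begin{multline}\label{eq:Kinv}
\Ks^{-1}_{\bs,\ws}=\frac{1}{(2\pi\ii)^2}\int_{\C_2}\int_{\C_1}
\frac{\theta(p+v-u)}{\theta(p)E(u,v)}\,g_{\bs,0}(u)\,g_{0,\ws}(v)
\prod_{j=1}^n\frac{E(\beta_j,u)}{E(\delta_j,u)}\frac{E(\delta_j,v)}{E(\beta_j,v)}
\,du\,dv\\
-\II_{\{\bs\text{ right of }\ws\}}\,\frac{1}{2\pi\ii}\int_{\C_2}g_{\bs,\ws}(v)\,dv,
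\end{multline}
where $\C_1$ surrounds the points $\gamma_j$ and $\C_2$ surrounds the points
$\alpha_j$.
\end{thmintro}

The proof in~\cite{BdT}, modelled on~\cite{CJY}, is a verification. The matrix $\Ks$
is applied to each of the two terms of~\eqref{eq:Kinv}, in five steps that depend on
the positions of two white vertices relative to each other and to the boundary. Two
consequences of Fay's identity are imported: the description of the kernel of $\Ks$
in~\cite[Lemma~33]{BCdT}, and an expansion of $\Ks_{\ws,\bs}\,g_{\bs,\ws}$ in
differentials of the first and third kind, whose coefficients are logarithmic
derivatives of $\theta$.

Our starting point is that the two left neighbors of a white vertex $\ws$ together
contribute a \emph{single product} $h_\ws$ of theta functions and prime forms, and
that its two right neighbors contribute $-h_\ws$. Given a row vector $c$ indexed by
white vertices, let $F_i$ be the sum of $c_\ws h_\ws$ over the $i$-th white column.
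The system $c\Ks=r$ then prescribes the differences $F_i-F_{i-1}$. Summing them
produces the single integral in~\eqref{eq:Kinv}. The constant of summation is given
by Cauchy's formula, and this is the double integral.

Thus the formula need not be known in advance, and the five steps are replaced by
one telescoping sum. Neither of the two imported results is used. The one theta
identity that we need, the three-term form of Fay's identity, is proved here by
computing one residue. Remark~\ref{rem:credit} says which ingredients come from
earlier work.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:def} defines the model and lists the classical facts that we
  use.
\item Section~\ref{sec:inverse} contains the whole proof of~\eqref{eq:Kinv}.
\item Section~\ref{sec:partition} is an application: it deduces the partition
  function from~\eqref{eq:Kinv}.
\end{itemize}

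\section{Definitions}\label{sec:def}

We describe the graph in Section~\ref{sec:aztec} and its weights in
Section~\ref{sec:fock}. The conventions are those of~\cite{BdT}.

\subsection{The Aztec diamond}\label{sec:aztec}

\paragraph{Vertices and faces.}
A point $\zs=(\zs_x,\zs_y)$ of $\{0,\dots,2n\}^2$ is a \emph{white vertex} if $\zs_x$
is even and $\zs_y$ is odd, a \emph{black vertex} if $\zs_x$ is odd and $\zs_y$ is
even, and a \emph{face} otherwise. We write $0$ for the face $(0,0)$. The graph
$\Az_n$ is obtained by joining vertices that differ by $(\pm1,\pm1)$. It has $n(n+1)$
vertices of each color. We say that $\bs$ is \emph{right of} $\ws$ if $\bs_x>\ws_x$.

\paragraph{Train-tracks.}
These are the lines separating consecutive rows or columns of $\{0,\dots,2n\}^2$.
Each has a label, called its \emph{angle}. The horizontal ones are labelled
$\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ from bottom to top, and the vertical ones
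$\gamma_1,\delta_1,\dots,\gamma_n,\delta_n$ from left to right. An edge $\ws\bs$ with
$\ws=(2i,2j-1)$ crosses two train-tracks. Ordered counterclockwise around $\ws$,
their angles are
\begin{equation}\label{eq:pairs}
(a,a')=(\alpha_j,\gamma_{i+1}),\quad(\gamma_{i+1},\beta_j),\quad
(\beta_j,\delta_i),\quad(\delta_i,\alpha_j)
\end{equation}
when $\bs$ is respectively south-east, north-east, north-west, south-west of $\ws$.

\subsection{Fock's weights}\label{sec:fock}

\paragraph{Theta function and prime form.}
Let $\Sigma$ be a compact Riemann surface of genus $g$, with a canonical homology
basis and period matrix $\Omega$. Suppose first that $g\ge1$. Points are always taken
on the universal cover, which we identify with the plane or the disc. A
\emph{divisor} is a finite integer combination of such points. Inside $\theta$, a
divisor of degree $0$ stands for its Abel--Jacobi image in $\CC^g$. We use the
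following classical properties, see~\cite[Chapters~I, II]{Fay}
or~\cite[Chapter~IIIb, \S1]{Mumford}.
\begin{itemize}
\item The Riemann theta function $\theta$ is entire and even on $\CC^g$.
\item The prime form $E(a,u)$ is holomorphic and antisymmetric. It vanishes only when
  $a$ and $u$ lie over the same point of $\Sigma$, and $E(a,u)\sim u-a$ as $u\to a$.
\item Let $T$ be a deck transformation. It shifts the Abel--Jacobi map by some
  $m+\Omega k$, with $m,k\in\ZZ^g$. Put
  $e(z)=\exp(-\ii\pi\,k\cdot\Omega k-2\ii\pi\,k\cdot z)$. Then
  \begin{equation}\label{eq:periods}
  \theta(z+m+\Omega k)=e(z)\theta(z),\qquad
  E(a,Tu)=\sqrt{T'(u)}\;e(u-a)\,E(a,u),
  \end{equation}
  where the branch of the square root does not depend on $a$.
\end{itemize}
If $g=0$, then $\theta=1$ and $E(a,u)=u-a$, in a coordinate in which all the points
considered are finite. For a divisor $D=\sum_a n_a\,a$ we write
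$E(D,u)=\prod_aE(a,u)^{n_a}$.

\paragraph{Discrete Abel map and Kasteleyn matrix.}
From now on the angles are points of $\Sigma$, each with a fixed lift. Fix also two
vectors $t$ and $\mapd(0)$ in $\CC^g$. The formal sum $\mapd(\zs)$ is defined on
$\{0,\dots,2n\}^2$ according to the train-tracks crossed: a step to the right adds
$\gamma_i$ or subtracts $\delta_i$, and a step up subtracts $\alpha_j$ or adds
$\beta_j$. For an edge $\ws\bs$ with angles $(a,a')$ as in~\eqref{eq:pairs}, we get
$\mapd(\bs)=\mapd(\ws)+a+a'$, and the values at the two adjacent faces are
$\mapd(\ws)+a$ and $\mapd(\ws)+a'$. \emph{Fock's Kasteleyn matrix} is given by
\[
\Ks_{\ws,\bs}=\frac{E(a,a')}{\theta(t+\mapd(\ws)+a)\,\theta(t+\mapd(\ws)+a')}
\]
on edges, and by $\Ks_{\ws,\bs}=0$ elsewhere. The functions appearing
in~\eqref{eq:Kinv} are
\[
g_{\bs,0}(u)=\frac{\theta(-t+u-\mapd(\bs))}{E(\mapd(\bs)-\mapd(0),u)},\qquad
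g_{0,\ws}(u)=\theta(t+u+\mapd(\ws))\,E(\mapd(\ws)-\mapd(0),u),
\]
and $g_{\bs,\ws}=g_{\bs,0}\,g_{0,\ws}$. In~\cite{BdT} they are written as products
along a path, in which the theta factors of the intermediate vertices cancel.

\paragraph{Hypotheses and contours.}
With $p=\sum_j(\delta_j-\beta_j)-t-\mapd(0)$, we assume only the following.
\begin{itemize}
\item[(H)] Angles from different families are distinct points of $\Sigma$. Moreover
  $\theta(p)\neq0$, and $\theta(t+\mapd(\fs))\neq0$ for every face $\fs$.
\end{itemize}
Angles within a family may coincide. The contours $\C_1,\C_2$ are the positively
oriented boundaries of two disjoint closed topological discs in $\Sigma$. The first
has all the $\gamma_j$ in its interior, the second has all the $\alpha_j$ in its
interior, and neither contains any other angle.

In~\cite{BdT}, $\Sigma$ is an M-curve, $t$ and $\mapd(0)$ are real, and the angles
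lie on one real component, in the cyclic order
$\alpha_i<\gamma_j<\beta_k<\delta_\ell$. We call this the \emph{real setting}. It
satisfies (H). Indeed $\Omega$ is then purely imaginary, so that $\theta>0$ on
$\RR^g$ by Poisson summation, and the arguments of $\theta$ in (H) are real modulo
periods~\cite[Lemma~15]{BCdT}.

\section{Derivation of the inverse Kasteleyn matrix}\label{sec:inverse}

In Section~\ref{sec:prereq} we introduce the functions $h_\ws$ and obtain their
properties from the residue theorem. In Section~\ref{sec:solve} we solve the linear
system.

\subsection{Prerequisites}\label{sec:prereq}

\paragraph{A family of 1-forms.}
For divisors $D$ of degree $1$ and $D'$ of degree $-1$, set
\[
\phi_D(u)=\frac{\theta(p-D+u)}{E(D,u)},\qquad
\psi_{D'}(u)=\theta(p-D'-u)\,E(D',u).
\]

\begin{lem}\label{lem:form}
The expression $\phi_D(u)\psi_{D'}(u)\,du$ is a meromorphic 1-form on $\Sigma$, so its
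residues sum to zero. Its poles are among the points having a positive coefficient
in $D-D'$.
\end{lem}

\begin{proof}
We have $\phi_D\psi_{D'}=\theta(u+p-D)\,\theta(u-p+D')/E(D-D',u)$, which locates the
poles. Replace $u$ by $Tu$. By~\eqref{eq:periods}, the numerator is multiplied by
$e(0)\,e(2u-D+D')$. Since $D-D'$ has degree $2$, the denominator is multiplied by
$T'(u)$ times the same factor. Hence the form is invariant. If $g=0$, it is regular
at infinity because $\phi_D\psi_{D'}=O(u^{-2})$.
\end{proof}

\paragraph{The formula in short notation.}
Let $D_\zs=\mapd(\zs)-\mapd(0)+\sum_j(\delta_j-\beta_j)$, so that
$t+\mapd(\zs)=D_\zs-p$. For a white vertex $\ws=(2i,2j-1)$,
\begin{equation}\label{eq:Dw}
D_\ws=\sum_{k\le i}\gamma_k+\sum_{k>i}\delta_k-\sum_{k\le j}\alpha_k-\sum_{k\ge j}\beta_k.
\end{equation}
Write $\phi_\bs=\phi_{D_\bs}$ and $\psi_\ws=\psi_{D_\ws}$. By definition,
\[
\phi_\bs(u)=g_{\bs,0}(u)\prod_{j}\frac{E(\beta_j,u)}{E(\delta_j,u)},\qquad
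\psi_\ws(v)=g_{0,\ws}(v)\prod_{j}\frac{E(\delta_j,v)}{E(\beta_j,v)},\qquad
\phi_\bs\psi_\ws=g_{\bs,\ws}.
\]
If $F$ is a linear combination of functions $\phi_D$ without poles on $\C_1$, its
\emph{Cauchy integral} is defined, for $v$ outside $\C_1$, by
\[
(PF)(v)=\frac1{2\pi\ii}\int_{\C_1}\frac{\theta(p+v-u)}{\theta(p)E(u,v)}\,F(u)\,du.
\]
The right-hand side of~\eqref{eq:Kinv} is then
\begin{equation}\label{eq:G}
\Gs_{\bs,\ws}:=\frac1{2\pi\ii}\int_{\C_2}
\bigl(P\phi_\bs-\II_{\{\bs_x>\ws_x\}}\,\phi_\bs\bigr)\,\psi_\ws\,dv.
\end{equation}
Viewing $-v$ and $u$ as divisors, the kernel of $P$ equals both
$-\psi_{-v}(u)/\theta(p)$ and $\phi_u(v)/\theta(p)$. So Lemma~\ref{lem:form} applies
to all these integrands, in either variable.

\paragraph{The functions $h_\ws$.}
Let $\ws=(2i,2j-1)$ and $q=p-D_\ws$. For two angles $a,a'$ of train-tracks passing
next to $\ws$, put
\[
[a,a']=\frac{E(a,a')}{\theta(q-a)\,\theta(q-a')}\;\phi_{D_\ws+a+a'}=-[a',a].
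\]
If $(a,a')$ are the angles of an edge $\ws\bs$, then $[a,a']=\Ks_{\ws,\bs}\,\phi_\bs$.
We apply the same expression to the two \emph{parallel} train-tracks above and below
$\ws$, and define
\[
h_\ws=[\beta_j,\alpha_j].
\]

\begin{lem}\label{lem:h}
Let $\ws$ be a white vertex.
\begin{enumerate}
\item If $\ws_x>0$, the sum of $\Ks_{\ws,\bs}\,\phi_\bs$ over the two left neighbors
  of $\ws$ is $h_\ws$. If $\ws_x<2n$, the sum over its two right neighbors is
  $-h_\ws$.
\item If $\ws_x=0$, then $Ph_\ws=0$. If $\ws_x=2n$, then $Ph_\ws=h_\ws$.
\item If $\ws'$ is a white vertex in the same column as $\ws$, then
  $\frac1{2\pi\ii}\int_{\C_2}h_{\ws'}\,\psi_\ws\,dv=\II_{\{\ws'=\ws\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $a_1,a_2,a_3$ be three of the angles around $\ws$, with indices modulo $3$,
and let $v$ be a generic point. Lemma~\ref{lem:form}, with $D=D_\ws+a_1+a_2+a_3-v$
and $D'=D_\ws$, gives the form
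\[
\frac{\theta(q+u+v-a_1-a_2-a_3)\,\theta(q-u)\,E(v,u)}{E(a_1,u)E(a_2,u)E(a_3,u)}\,du.
\]
Its residue at $a_3$ is
\[
\frac{\theta(q+v-a_1-a_2)\,\theta(q-a_3)\,E(v,a_3)}{E(a_1,a_3)E(a_2,a_3)}
=[a_1,a_2](v)\cdot E(D_\ws,v)\prod_{k=1}^3\frac{\theta(q-a_k)E(a_k,v)}{E(a_k,a_{k+1})}.
\]
The factor multiplying $[a_1,a_2](v)$ is non-zero and invariant under cyclic
permutations. The three residues sum to zero, so $[a_1,a_2]+[a_2,a_3]=[a_1,a_3]$.
By~\eqref{eq:pairs}, the two claims are this identity for the triples
$(\beta_j,\delta_i,\alpha_j)$ and $(\alpha_j,\gamma_{i+1},\beta_j)$.

2. By~\eqref{eq:Dw}, the positive terms of $D_\ws+\alpha_j+\beta_j$ are
$\gamma_1,\dots,\gamma_i,\delta_{i+1},\dots,\delta_n$. If $i=0$, the integrand of
$Ph_\ws(v)$ therefore has no pole inside $\C_1$. If $i=n$, its only possible pole
outside $\C_1$ is $u=v$, with residue $-h_\ws(v)$.

3. Let $\ws'=(2i,2j'-1)$. By~\eqref{eq:Dw}, the positive terms of
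$D_{\ws'}+\alpha_{j'}+\beta_{j'}-D_\ws$ are the $\alpha_k$ with $j'\le k\le j$ and the
$\beta_k$ with $j\le k\le j'$. If $j'\ne j$, all the poles lie on the same side of
$\C_2$, and the integral vanishes. If $j'=j$, the integrand is
\[
\frac{E(\beta_j,\alpha_j)}{\theta(q-\beta_j)\,\theta(q-\alpha_j)}\cdot
\frac{\theta(q-\alpha_j-\beta_j+v)\,\theta(q-v)}{E(\alpha_j,v)\,E(\beta_j,v)}\,dv.
\]
Its only pole inside $\C_2$ is $\alpha_j$, with residue $1$.
\end{proof}

\subsection{Solving the linear system}\label{sec:solve}

\begin{thm}\label{thm:Kinv}
Under hypothesis \textup{(H)}, and in particular in the real setting, the matrix
$\Ks$ is invertible and its inverse is given by~\eqref{eq:Kinv}.
\end{thm}

\begin{proof}
Let $c=(c_\ws)$ be any row vector, and let $r=c\Ks$. We recover $c$ from $r$ through
the generating functions
\[
F_i=\sum_{\ws:\,\ws_x=2i}c_\ws\,h_\ws,\qquad 0\le i\le n.
\]
For $1\le i\le n$, Point~1 of Lemma~\ref{lem:h} gives
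\[
F_i-F_{i-1}=\sum_{\ws}c_\ws\sum_{\bs:\,\bs_x=2i-1}\Ks_{\ws,\bs}\,\phi_\bs
=\sum_{\bs:\,\bs_x=2i-1}r_\bs\,\phi_\bs.
\]
Summing these relations, we obtain
\begin{equation}\label{eq:sum}
F_i=F_n-\sum_{\bs:\,\bs_x>2i}r_\bs\,\phi_\bs,\qquad 0\le i\le n.
\end{equation}
By Point~2, $PF_0=0$ and $PF_n=F_n$. Applying $P$ to~\eqref{eq:sum} with $i=0$ thus
gives $F_n=\sum_\bs r_\bs\,P\phi_\bs$ outside $\C_1$, and in particular on $\C_2$.
Finally, Point~3 extracts the coefficients of $F_i$: if $\ws_x=2i$, then
by~\eqref{eq:sum} and~\eqref{eq:G},
\[
c_\ws=\frac1{2\pi\ii}\int_{\C_2}F_i\,\psi_\ws\,dv=\sum_\bs r_\bs\,\Gs_{\bs,\ws}.
\]
So $c=c\,\Ks\Gs$ for every $c$. As $\Ks$ is square, $\Gs=\Ks^{-1}$.
\end{proof}

\begin{rem}\label{rem:credit}\leavevmode
\begin{itemize}
\item The relation $[a_1,a_2]+[a_2,a_3]=[a_1,a_3]$ is Fay's trisecant
  identity~\cite{Fay}, and proving it by residues is a known argument. Its use for
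  dimers is due to Fock~\cite{Fock}. Graphically, $h_\ws$ corresponds to the black
  vertex of degree two created by the standard move that splits $\ws$ into a left
  and a right half.
\item The pole counts in Points~2 and~3 of Lemma~\ref{lem:h} have counterparts in
  Steps~2--4 of the proof in~\cite{BdT}. They are immediate here because $h_\ws$ is a
  single product.
\item Proceeding column by column is the transfer matrix idea, used for instance
  in~\cite{BD,BB}. Separating $F_n-F_0$ according to its poles is an additive, scalar
  analogue of the Wiener--Hopf factorization of those papers. Biorthogonal rational
  functions similar to those of Point~3 in genus $0$ are used in~\cite{ABPW} for
  another domino model.
\end{itemize}
\end{rem}

\begin{exm}
In genus $0$, the operator $P$ keeps the principal parts at the $\gamma_j$, and the
proof is a partial fraction expansion. Take $n=1$, $\bs=(1,0)$, $\ws_0=(0,1)$ and
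$\ws_1=(2,1)$. When $c$ is the row $\bs$ of $\Ks^{-1}$, the relation
$F_1-F_0=\phi_\bs$ reads
\[
\Ks^{-1}_{\bs,\ws_1}\,\frac{\alpha-\beta}{u-\gamma}
-\Ks^{-1}_{\bs,\ws_0}\,\frac{\alpha-\beta}{u-\delta}
=\frac{u-\beta}{(u-\gamma)(u-\delta)}.
\]
Hence
$(\Ks^{-1}_{\bs,\ws_0},\Ks^{-1}_{\bs,\ws_1})
=\frac{(\delta-\beta,\;\gamma-\beta)}{(\beta-\alpha)(\delta-\gamma)}$,
which is indeed the first row of the inverse of
$\Ks=\bigl(\begin{smallmatrix}\gamma-\alpha&\beta-\gamma\\
\alpha-\delta&\delta-\beta\end{smallmatrix}\bigr)$.
\end{exm}

\section{Partition function}\label{sec:partition}

In this section we work in the real setting. There $\Ks$ satisfies Kasteleyn's sign
condition~\cite[Proposition~31]{BCdT}, so the dimer partition function with edge
weights $|\Ks_{\ws,\bs}|$ is $Z_n=|\det\Ks|$~\cite{Kasteleyn}. In~\cite{BdT}, a
recurrence for $Z_n$ is established by local moves. We obtain its solution from one
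coefficient of $\Ks^{-1}$, using forced edges as in graphical
condensation~\cite{Kuo}. Write $\theta_\fs=\theta(t+\mapd(\fs))=\theta(p-D_\fs)$.

\begin{cor}\label{cor:Z}
With $\fs$ running over all faces in $\{0,\dots,2n\}^2$,
\[
\det\Ks=\pm\,\frac{\theta(p)}{\prod_\fs\theta_\fs}
\prod_{1\le i\le j\le n}E(\alpha_i,\beta_j)\,E(\gamma_i,\delta_j).
\]
\end{cor}

\begin{proof}
For $n=0$ the matrix is empty and $\theta_0=\theta(p)$, so the formula holds. Let
$n\geq1$, $\bs=(1,2n)$ and $\ws=(2n,1)$. Then
$D_\bs=\gamma_1+\sum_j(\delta_j-\alpha_j)$ and
$D_\ws=-\alpha_1+\sum_j(\gamma_j-\beta_j)$. The indicator in~\eqref{eq:G} vanishes,
and the contours enclose only the simple poles $u=\gamma_1$ and $v=\alpha_1$. With
$p'=p+\alpha_1-\gamma_1$, we get
\[
\Ks^{-1}_{\bs,\ws}=\frac{\theta(p')}{\theta(p)}\,
\frac{\theta_{(0,2n)}\,\theta_{(2n,0)}}{E(\gamma_1,\alpha_1)}
\prod_{j=1}^n\frac{E(\alpha_j,\gamma_1)E(\gamma_j,\alpha_1)}
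{E(\delta_j,\gamma_1)E(\beta_j,\alpha_1)}.
\]
Now delete $\bs$ and $\ws$ from $\Az_n$. In any perfect matching of what is left,
every white vertex of the column $x=0$ or of the row $y=1$ is matched to its
south-east neighbor, as one sees by starting from the two deleted vertices. Let $H$
be the set of faces having a coordinate at most $1$. The forced edges are adjacent to
each face of $H$ exactly once, except for $(0,2n)$ and $(2n,0)$. The product of their
coefficients is therefore
\[
M=\frac{\theta_{(0,2n)}\,\theta_{(2n,0)}}{E(\alpha_1,\gamma_1)\prod_{\fs\in H}\theta_\fs}
\prod_{j=1}^nE(\alpha_j,\gamma_1)E(\alpha_1,\gamma_j).
\]
The remaining vertices form the Aztec diamond on $\{2,\dots,2n\}^2$. Its angles have
indices $2,\dots,n$, and its parameter is
$\sum_{j\ge2}(\delta_j-\beta_j)-t-\mapd(2,2)=p'$. If $\Ks'$ is its Kasteleyn matrix,
Cramer's rule gives $\Ks^{-1}_{\bs,\ws}\det\Ks=\pm M\det\Ks'$, that is,
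\[
\frac{\det\Ks}{\theta(p)}=\pm\,\frac{\det\Ks'}{\theta(p')}\cdot
\frac{\prod_{j=1}^nE(\alpha_1,\beta_j)E(\gamma_1,\delta_j)}{\prod_{\fs\in H}\theta_\fs}.
\]
The result follows by induction on $n$.
\end{proof}

\begin{rem}
The recurrence of~\cite{BdT} compares $\Az_n$ with the diamond of size $n-1$ having
angles $(\alpha_j)_{j<n}$, $(\beta_j)_{j>1}$, $(\gamma_j)_{j<n}$, $(\delta_j)_{j>1}$
and base value $\mapd(0)+\beta_1-\delta_1$. The two diamonds have the same $p$. On
the faces of the smaller one, the Abel map takes the values $\mapd(2i,2j)$ for
$1\le i,j<n$, and $\mapd(2i-1,2j-1)+\alpha_j+\beta_j-\gamma_i-\delta_i$ for
$1\le i,j\le n$. The recurrence is thus the quotient of two instances of
Corollary~\ref{cor:Z}.
\end{rem}

\end{document}
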